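\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Vol}{\operatorname{Vol}}
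\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title[Large complex structure limits of $E(n,m)$]{Configurations of hyperplanes in $\mathbb{P}^{n-1}$ and the large complex structure limits of $E(n,m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Hosono, Lian, Takagi and Yau: the GIT parameter space of every hypergeometric system $E(n,m)$ is covered by Zariski open subsets of toric varieties on which the system is a GKZ system. We construct a projective resolution which is toric in all these charts at once. We then classify the large complex structure limits (LCSLs) of $E(n,m)$, on arbitrary compactifications and for arbitrary non-integral complex exponents. They exist only if $m=2n$. In that case they are all toric, and their centers are indexed by a perfect matching of the hyperplanes together with a projective simplicial fan on the roots of type $A_{n-1}$. In particular, we obtain all LCSLs of the Calabi--Yau double covers of $\mathbb{P}^{n-1}$ branched along $2n$ hyperplanes, in every dimension.
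\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Legendre family of elliptic curves degenerates at three values of its parameter, one for each way of letting the four branch points collide in two pairs. At each of them exactly one period is free of logarithms. Boundary points with this property, called large complex structure limits (LCSLs), are the places where mirror maps are defined.

In higher dimensions one takes double covers of $\PP^{n-1}$ branched along $2n$ hyperplanes. Their periods satisfy the Aomoto--Gel'fand system $E(n,2n)$ with all exponents equal to $\frac12$. Hosono, Lian, Takagi and Yau \cite{HLTY} treated the K3 case $n=3$. They covered the GIT parameter space by open subsets of a toric variety on which $E(3,6)$ is a GKZ system, and they found LCSLs on two resolutions \cite[Thms.~6.12, 7.1, 7.2]{HLTY}; the mirror maps were computed in \cite{HLY2}. They conjectured that the covering exists for every $E(n,m)$ \cite[Conj.~7.4]{HLTY}, and expected their description of LCSLs to extend to $E(n,2n)$.

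Later work concerns a single toric gauge. Hosono, Lee, Lian and Yau \cite{HLLY} attached Calabi--Yau double covers to nef-partitions. Under a smoothness assumption, Lee, Lian and Yau \cite{LLY} showed that the corresponding GKZ systems have a maximal degeneracy point on suitable toric compactifications, and solved them there by the Frobenius method. Lee \cite{Lee} proved that all solutions are periods, with $E(4,8)$ as an application. These theorems produce LCSLs. They do not place them on a resolution of the GIT space, and they leave open whether other compactifications carry further LCSLs.

Here we answer both questions. The conjectured covering exists for all $n$, $m$, all exponents and all linearizations. Moreover, blowing up the components of the boundary gives a canonical model $\widehat\cM$ which is toric in every chart, and which has a resolution with the same property (\textbf{Theorem \ref{thm:A}}). Our main result determines all LCSLs of $E(n,m)$ with non-integral complex exponents (\textbf{Theorem \ref{thm:B}}). No compactification is fixed: we allow any meromorphic map from a punctured polydisc to the configuration space. An LCSL forces $m=2n$, the hyperplanes must collide in $n$ pairs with integral sums of exponents, and the map must be toric in a precise sense. For the Calabi--Yau double covers the LCSLs are centered at exactly $(2n-1)!!\,\tau_n$ points of $\widehat\cM$, where $\tau_n$ counts the projective simplicial fans whose rays are the roots of $A_{n-1}$ (\textbf{Theorem \ref{thm:C}}). For $n=2,3,4$ these numbers are $3$, $15$ and $6510$.

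The covering is elementary once the classical gauge fixing \cite{GGZ,AK} is combined with the right choice of open sets. The existence of LCSLs uses the method of \cite{HLY1,Sti,LLY}. The difficulty lies in the converse, since there is no explicit list of the degenerations of hyperplane arrangements. We compute the growth of the Hodge norm along an arbitrary degeneration, and find that its leading coefficient is the volume of a polytope with at most $n(n-1)$ facets. At an LCSL the hard Lefschetz property forces this volume to depend on $(n-1)^2$ parameters, and that happens only in the toric situation. The volume computation is an explicit form, for hyperplane arrangements, of the asymptotics studied by Boucksom and Jonsson \cite{BJ}. The polytopes are the polytropes of tropical convexity \cite{JK,Tr}.

The sections are arranged as follows. Section \ref{sec:E} fixes the definitions. Section \ref{sec:cover} constructs the toric charts and the resolution. In Section \ref{sec:cusps} we single out finitely many boundary points for $m=2n$ and solve the system near them. Section \ref{sec:vol} contains the volume asymptotics, and Section \ref{sec:hodge} uses them to exclude all other LCSLs. The main theorems are assembled in Section \ref{sec:main}. The numbers $\tau_n$ for $n\le4$ are computed in the appendix.

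\section{The hypergeometric system $E(n,m)$}\label{sec:E}

\subsection{Euler integrals}
Throughout, $2\le n\le m-2$, which is the range where there are moduli. We put $\nu=n-1$. An $n\times m$ matrix $A=(a_{ik})$ defines linear forms $\ell_k(u)=\sum_iu_ia_{ik}$ on $\PP^\nu$. For an $n$-subset $K\subset\{1,\dots,m\}$ let $p_K(A)$ be the corresponding minor. We write $e_K$ for the indicator vector of a set $K$. Let $M^o$ be the set of matrices with all $p_K\neq0$, let $\TT=(\C^*)^m$, and set
\[
P=P(n,m)=GL_n\backslash M^o/\TT .
\]
We identify $P$ with the slice of matrices $(E_n\,|\,X)\in M^o$ such that the first row and the first column of $X$ consist of ones.

Fix $\alpha\in\C^m$ with $\sum\alpha_k=n$, and put
\[
\omega_\alpha=\prod_{k=1}^m\ell_k^{-\alpha_k}\,d\mu,\qquad
d\mu=\sum_i(-1)^{i-1}u_i\,du_1\wedge\cdots\widehat{du_i}\cdots\wedge du_n .
\]
The integrals of $\omega_\alpha$ over twisted cycles are annihilated by
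\begin{equation}\label{eq:E}
\begin{aligned}
&\text{(i)}\quad \textstyle\sum_ia_{ik}\partial_{ik}+\alpha_k,\qquad\qquad
\text{(ii)}\quad Z_{hi}=\sum_ka_{hk}\partial_{ik}+\delta_{hi},\\
&\text{(iii)}\quad \square^{ii'}_{kl}=\partial_{ik}\partial_{i'l}-\partial_{i'k}\partial_{il}.
\end{aligned}
\end{equation}
The system $E(n,m)$ with exponents $\alpha$ is the quotient $\cE_\alpha$ of $\cD$ by the left ideal generated by these operators.

We call $\alpha$ \emph{non-integral} if no $\alpha_k$ is an integer. Put $c=(e^{2\pi\ii\alpha_k})_k$. Let $U_A\subset\PP^\nu$ be the complement of the hyperplanes, and let $\cL_c$ be the rank one local system on $U_A$ in which $\omega_\alpha$ takes its values. We use the following classical result; see \cite{AK} and \cite[Thm.~2.10]{GKZ1}. Non-integrality is exactly the non-resonance condition of \cite{GKZ1} for the GKZ system (\ref{eq:GKZ}) below.

\begin{prop}\label{prop:euler}
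Let $\alpha$ be non-integral and $A\in M^o$. Then $H^q(U_A,\cL_c)=0$ for $q\ne\nu$, and $H_c:=H^\nu(U_A,\cL_c)$ has dimension $\binom{m-2}{n-1}$. The spaces $H_c$ form a local system on $P$, and integration of $\omega_\alpha$ identifies its dual with the sheaf of solutions of $\cE_\alpha$. In particular, the local system of solutions depends only on $c$.
\end{prop}

\subsection{GIT compactifications of $P(n,m)$}\label{sub:GIT}
Fix a linearization $b\in\Q^m$ with $0<b_k<1$ and $\sum b_k=n$. Let $\cR$ be the graded ring spanned by the \emph{invariant monomials}
\[
Y=p_{K_1}\cdots p_{K_k},\qquad e_{K_1}+\dots+e_{K_k}=kb .
\]
The GIT quotient $\cM=\Proj\cR=G(n,m)/\!/_b\,\TT$ is a normal projective variety (see \cite{DO}). Let $\cI_K\subset\cO_\cM$ be the ideal sheaf given by the elements of $\cR$ which are divisible by $p_K$ in the Pl\"ucker ring. These elements are spanned by the invariant monomials with a factor $p_K$. Let $D_K$ be the zero locus of $\cI_K$. Since $b$ lies in the relative interior of the convex hull of the $e_K$, some invariant monomial contains every $p_K$. It follows that $P=\cM\setminus\bigcup_KD_K$.

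As $\cM$ may be singular, we specify what is meant by the $\cD$-module of $E(n,m)$ on it. Let $q$ be the quotient map from the semistable matrices to $\cM$. We take the sheaf of $(GL_n\times\TT)$-invariants of $q_*\cE_\alpha$. It is a module over the sheaf of rings obtained in the same way from the quotient of $\cD$ by (i) and (ii) alone; over $P$ this is a sheaf of twisted differential operators. A GKZ system descends to a toric GIT quotient by the same recipe, using its Euler operators. Our isomorphisms will hold already before taking invariants.

\subsection{Boundary germs and LCSLs}
Let $\Delta$ be a disc around $0$, which we shrink freely. A \emph{boundary germ} is a holomorphic map $f:(\Delta^*)^r\to P$ under which regular functions pull back to meromorphic functions on $\Delta^r$. We write $f(z)=[A(z)]$ with $A(z)$ in the slice. Then
\begin{equation}\label{eq:unit}
\text{each $p_K(A(z))$ is a Laurent monomial in $z$ times a unit on $\Delta^r$.}
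\end{equation}
For example, take a smooth compactification of $P$, or of a finite cover of $P$, and a point where the boundary has normal crossings. Local coordinates adapted to the boundary then give a boundary germ.

Let $T_s$ be the monodromy around $z_s=0$, and let $N_s$ be the logarithm of its unipotent part. Another choice of the representatives $A(z)$ multiplies $T_s$ by a scalar, and so does not change $N_s$.

\begin{defn}\label{def:LCSL}
A boundary germ is an \emph{LCSL} if the common kernel of $N_1,\dots,N_r$ on the space of solutions is one dimensional.
\end{defn}

Thus only one solution, up to scalars, is free of logarithms, as in \cite[Prop.~3.6]{HLTY}. For non-integral $\alpha$ the condition reads
\begin{equation}\label{eq:cyclic}
\dim\Big(H_c\Big/\sum_sN_sH_c\Big)=1 .
\end{equation}
In the Calabi--Yau case it will turn out to be equivalent to the conditions of Morrison \cite{Mo}.

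\section{Toric charts and a resolution of $\cM$}\label{sec:cover}

In this section $\alpha$ and $b$ are arbitrary.

\subsection{GKZ systems from $E(n,m)$}
Let $I$ be an $n$-subset. If we list the columns in $I$ first, a matrix with $p_I\ne0$ is uniquely of the form $A=g\,(E_n\,|\,X)$, with $g\in GL_n$ and $X=(x_{ij})\in\C^{I\times I^c}$. Let $\cG_I$ be the $\cD$-module on $\C^{I\times I^c}$ defined by
\begin{equation}\label{eq:GKZ}
\sum_{i}x_{ij}\partial_{ij}+\alpha_j,\qquad
\sum_{j}x_{ij}\partial_{ij}+1-\alpha_i,\qquad
\partial_{ij}\partial_{i'j'}-\partial_{i'j}\partial_{ij'} .
\end{equation}
The $2\times2$ minors generate the ideal of the Segre variety, so this is the GKZ system of the product of two simplices. The next lemma is classical for solutions \cite{GGZ}, \cite[Sect.~3.3.4]{AK}. We check it for the $\cD$-modules, including along their singular locus.

\begin{lem}\label{lem:gauge}
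On $\{p_I\ne0\}=GL_n\times\C^{I\times I^c}$ there is an isomorphism $\cE_\alpha\simeq\cO_{GL_n}\boxtimes\cG_I$ which sends $1$ to $(\det g)^{-1}\boxtimes1$.
\end{lem}

\begin{proof}
In the Weyl algebra we have
\[
\partial_{i'l}Z_{hi}-\partial_{il}Z_{hi'}=\sum_ka_{hk}\square^{ii'}_{kl}.
\]
Since $g$ is invertible, modulo (ii) this expresses each $\square^{ii'}_{kl}$ with $k\in I$ through those with $k\notin I$. Using the antisymmetry in $k,l$ and repeating the step, we see that only the operators (iii) with $k,l\notin I$ are needed.

The vector fields in (ii) form a basis of the right invariant fields on $GL_n$. Hence the quotient of $\cD$ by (ii) is $\cO_{GL_n}\boxtimes\cD_{\C^{I\times I^c}}$, where the class of an operator is its action on functions of the form $(\det g)^{-1}\Phi(X)$. Up to the factor $\pm(\det g)^{-1}$, the operators (i) become the first two families in (\ref{eq:GKZ}). The operators (iii) with $k,l\notin I$ become the third family, transformed by the invertible matrix $\wedge^2g^{-1}$.
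\end{proof}

\subsection{The toric varieties $\cT_I$}
Let $\cR^I\subset\C[X]$ be the graded ring spanned in degree $k$ by the monomials whose exponent matrix has row sums $k(1-b_i)$ and column sums $kb_j$. Then $\cT_I=\Proj\cR^I$ is a projective toric variety, namely a GIT quotient of $\C^{I\times I^c}$ by $\TT$. For $(n,m)=(3,6)$ and $b_k=\frac12$ it is the variety $\cM_{3,3}$ of \cite{HLTY}.

\begin{prop}\label{prop:cover}
The open sets $\cM_I:=\cM\setminus D_I$ cover $\cM$, and $\cM_I$ is naturally a Zariski open subset of $\cT_I$. On $\cM_I$, the $\cD$-module of $E(n,m)$ coincides with that of $\cG_I$.
\end{prop}

\begin{proof}
The invariant monomials of positive degree have no common zero on $\cM$, and each has some factor $p_I$. This proves the first claim.

Let $Y$ be an invariant monomial with a factor $p_I$. The affine open set $G_Y=\{Y\neq0\}$ of the Grassmannian lies in the cell $\C^{I\times I^c}$. There it is the non-vanishing locus of $Y(E_n|X)$. This polynomial belongs to $\cR^I$, because $p_K(E_n|X)$ is, up to sign, the minor of $X$ with rows $I\setminus K$ and columns $K\setminus I$. Therefore
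\[
\cM\supset\{Y\ne0\}=\Spec\cO(G_Y)^\TT=\{Y(E_n|X)\neq0\}\subset\cT_I .
\]
On both sides, the intersection of the sets for $Y$ and $Y'$ is the set for $YY'$. So these identifications glue to an open immersion of $\cM_I=\bigcup_Y\{Y\ne0\}$ into $\cT_I$. The preimages of $\{Y\neq0\}$ under the two quotient maps are $GL_n\times G_Y$ and $G_Y$. The last claim now follows by taking invariants in Lemma \ref{lem:gauge}, whose proof also identifies the two sheaves of rings.
\end{proof}

\subsection{Blowing-up the boundary components}
Let $\widehat\cM\to\cM$ be the normalized blow-up of the ideal $\prod_K\cI_K$. It is an isomorphism over $P$.

\begin{prop}\label{prop:blowup}
For every $I$ there is a projective birational toric morphism $\widehat\cT_I\to\cT_I$ whose restriction over $\cM_I$ is $\widehat\cM\to\cM$.
\end{prop}

\begin{proof}
Let $\chi_K$ be the $\TT$-weight of the polynomial $p_K(E_n|X)$, written additively. For $Y$ as in the preceding proof,
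\[
\Gamma(\{Y\ne0\},\cI_K)=\big(p_K(E_n|X)\,\cO(G_Y)\big)^\TT=p_K(E_n|X)\cdot\cO(G_Y)_{-\chi_K}.
\]
Hence $\cI_K|_{\cM_I}$ is isomorphic to the restriction of the sheaf $\mathcal F_K$ on $\cT_I$ of functions of weight $-\chi_K$. On each affine toric chart of $\cT_I$, the sections of $\mathcal F_K$ are spanned by Laurent monomials in $X$. So $\mathcal F_K$ is isomorphic to a non-zero torus invariant fractional ideal. The normalized blow-up of the product of these fractional ideals is toric, and a blow-up depends only on the isomorphism class of the ideal as a sheaf.
\end{proof}

In characteristic zero there is a resolution of singularities which is projective, is an isomorphism over the smooth locus, and commutes with smooth morphisms \cite[Thm.~3.36]{Ko}. In particular it commutes with open immersions, and actions of algebraic groups lift to it \cite[3.9.1]{Ko}. Let $\widetilde\cM\to\widehat\cM$ and $\widetilde\cT_I\to\widehat\cT_I$ be these resolutions. The torus action lifts to $\widetilde\cT_I$, and the two resolutions agree over $\cM_I$. Thus we have:

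\begin{prop}\label{prop:res}
The morphism $\widetilde\cM\to\cM$ is a projective resolution and an isomorphism over $P$. Over each $\cM_I$ it is the restriction of the toric resolution $\widetilde\cT_I\to\cT_I$. The permutations of the columns which preserve $b$ act on $\widehat\cM$ and $\widetilde\cM$.
\end{prop}

\section{Special boundary points for $m=2n$}\label{sec:cusps}

In this section and the next, $m=2n$ and $b=(\frac12,\dots,\frac12)$. We put $d=\nu^2=\dim P$.

\subsection{Cusps}
A \emph{matching} $\pi$ is a partition of $\{1,\dots,2n\}$ into pairs. It is \emph{$\alpha$-admissible} if $\alpha_k+\alpha_l\in\Z$ for each of its pairs $\{k,l\}$. A \emph{transversal} of $\pi$ is a set containing exactly one element of each pair. The \emph{cusp} $c_\pi\in\cM$ is the class of a matrix of rank $n$ whose columns agree in the pairs of $\pi$. The invariant $p_Kp_{K^c}$ is non-zero on such a matrix exactly when $K$ is a transversal. So the cusps are $(2n-1)!!$ distinct points.

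For each $\pi$ we fix any renumbering of the columns in which the pairs are $\{i,n+i\}$. When working with $\pi$ we use this numbering, take $I=\{1,\dots,n\}$, and write $x_{ij}$ for $x_{i,n+j}$. Let $L$ be the lattice of integral $n\times n$ matrices whose row sums and column sums vanish. It has rank $d$, and is the character lattice of the torus of $\cT_I$. The cusp $c_\pi\in\cM_I$ is the torus fixed point of the chart
\[
\{x_{11}\cdots x_{nn}\ne0\}=\Spec\C[L_+]\subset\cT_I,\qquad L_+=\{l\in L\mid l_{ij}\ge0\text{ for }i\ne j\}.
\]

A real matrix $w$ defines the element $l\mapsto w\cdot l=\sum w_{ij}l_{ij}$ of $L^\vee_\R$. After subtracting a constant from each column, we may and do assume $w_{jj}=0$. The remaining ambiguity is $w_{ij}\mapsto w_{ij}+y_i-y_j$. Hence the polytope
\begin{equation}\label{eq:Q}
Q(w)=\{y\in\R^n/\R(1,\dots,1)\mid y_i-y_j\le w_{ij}\text{ for }i\ne j\},
\end{equation}
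which may be empty, is determined by $w\in L^\vee_\R$ up to translation.

An \emph{arc} is a family $A(t)\in M^o$, $0<t\ll1$, with $|p_K(A(t))|\sim C_Kt^{v_K}$ as $t\to0$ for some $C_K>0$ and $v_K\in\R$. The orders in $t$ of the $|x_{ij}|$ define its \emph{order} $w\in L_\R^\vee$. Likewise, for a boundary germ the orders of the $x_{ij}$ along $z_s=0$ define $\lambda_s\in L^\vee$. For $a\in\R_{>0}^r$, the arc $z=(t^{a_1},\dots,t^{a_r})$ then has order $\lambda(a)=\sum a_s\lambda_s$.

\begin{lem}\label{lem:cusp}
An arc converges to $c_\pi$ in $\cM$ if and only if $Q(w)$ has interior points.
\end{lem}

\begin{proof}
By Proposition \ref{prop:cover} we may test convergence in $\cT_I$. There it means that $w\cdot l>0$ for all non-zero $l\in L_+$. By the theorem of the alternative, this is equivalent to the solvability of the strict inequalities $y_i-y_j<w_{ij}$.
\end{proof}

\subsection{Chambers}
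Call $w\in L^\vee_\R$ \emph{generic} if $w\cdot l\ne0$ for all non-zero $l\in L$. For such $w$, every minor of $X$ has a unique term of smallest weight, its \emph{initial term}. Let $\sigma(w)$ be the closed $d$-dimensional cone of all $w'$ for which these same terms have smallest weight. These are the maximal cones of the secondary fan of the product of two simplices \cite{GKZ2}, whose connection with quotients of Grassmannians goes back to \cite{Ka}. Put
\[
\cK=\{w\in L^\vee_\R\mid w_{ik}<w_{ij}+w_{jk}\text{ whenever }i\ne j,\ j\ne k\}.
\]
The case $i=k$ is included. For $w\in\cK$ every directed cycle has positive weight, so $\cK\subset L_+^\vee$.

\begin{defn}
A \emph{chamber} is a cone $\sigma(w)$ with $w\in\cK$ generic. We denote the number of chambers by $\tau_n$.
\end{defn}

The inequalities of $\cK$ say that $x_{ik}x_{jj}$ is the initial term of a $2\times2$ minor. So all generic elements of a chamber lie in $\cK$.

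A \emph{flow} is a non-negative real matrix $k$ with zero diagonal. Its divergence is $\dv k=\sum k_{ij}(e_i-e_j)$. It is \emph{minimal} if it minimizes $w\cdot k$ among the flows with the same divergence. By linear programming duality,
\begin{equation}\label{eq:LP}
k\text{ is minimal}\iff\text{some $y\in Q(w)$ has $y_i-y_j=w_{ij}$ whenever $k_{ij}>0$.}
\end{equation}
The next lemma is the standard optimality test by circuits (cf.~\cite{Stu}). We identify a term of a minor with its exponent matrix.

\begin{lem}\label{lem:flow}
Let $w$ be generic. A flow $k$ is minimal if and only if every term of a minor whose off-diagonal support lies in the support of $k$ is initial. An integral flow which is minimal among integral flows is minimal.
\end{lem}

\begin{proof}
Suppose that $\theta$ is such a term, and that $\theta'$ is a term of smaller weight in the same minor. Adding to $k$ the off-diagonal part of $\varepsilon(\theta'-\theta)$ gives a better flow for small $\varepsilon>0$. If $k$ is integral we may take $\varepsilon=1$.

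Conversely, let $k'$ be a better flow. Complete $k'-k$ by diagonal entries to an element of $L_\R$. This element is a positive combination, without cancellation, of alternating cycles $\theta'-\theta$ in the complete bipartite graph. One of them has negative weight. Then $\theta$ and $\theta'$ are terms of one minor, $\theta$ is not initial, and the off-diagonal support of $\theta$ lies in the support of $k$.
\end{proof}

Parts (2) and (3) of the following proposition are known in the language of maximal polytropes (see \cite{JK,Tr,BEZ}). We include the short proofs.

\begin{prop}\label{prop:chamber}
Let $\sigma$ be a chamber.
\begin{enumerate}
\item The cone $\sigma$ is a maximal cone in the fan of $\widehat\cT_I$. Its fixed point is a point $o_{\pi,\sigma}\in\widehat\cM$ over $c_\pi$. Near this point, every minor of $X$ is its initial term times a unit.
\item For generic $w\in\sigma$, the normal fan $\Sigma_\sigma$ of $Q(w)$ depends only on $\sigma$. It is smooth with respect to the root lattice, its rays are spanned by the $n(n-1)$ roots $e_i-e_j$, and it has $\binom{2\nu}{\nu}$ maximal cones.
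\item The map $\sigma\mapsto\Sigma_\sigma$ is a bijection from the chambers to the projective simplicial fans whose rays are spanned by exactly these roots.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $R,C\subset\{1,\dots,n\}$ with $|R|=|C|$, and $w\in L_+^\vee$, put
\[
\mu_{R,C}(w)=\min\{w\cdot k\mid k\text{ an integral flow},\ \dv k=e_R-e_C\}.
\]
Let $p_K(E_n|X)$ be the minor with rows $C$ and columns $R$. The monomial sections of $\mathcal F_K$ on $\Spec\C[L_+]$ correspond, through their off-diagonal exponents, to the flows in this minimum. So the fan of $\widehat\cT_I$ divides $L_+^\vee$ into the common domains of linearity of the $\mu_{R,C}$.

Let $w\in\sigma$ be generic. A flow attaining $\mu_{R,C}(w)$ contains no consecutive arrows $i\to j\to k$, because $w\in\cK$. It is therefore a bijection from $R\setminus C$ to $C\setminus R$. Together with the diagonal entries in $R\cap C$, it forms a term $\theta$ of the minor with rows $R$ and columns $C$. The off-diagonal part of every term of this minor competes in the minimum, so $\theta$ is the initial term. Thus $\mu_{R,C}(w)=w\cdot\theta$ on $\sigma$. If all $\mu_{R,C}$ are linear on a cone $\sigma'\supset\sigma$, these equalities hold on $\sigma'$, and then $\sigma'=\sigma$ by the definition of $\sigma$.

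The fixed point lies over $c_\pi$, since $\sigma\subset L_+^\vee$ has full dimension. The ratio of a non-initial term to the initial term is a non-trivial character in $\sigma^\vee$, so it vanishes at the fixed point.

(2) Minimal flows exist for every divergence, so $Q(w)\ne\emptyset$ by (\ref{eq:LP}). As $w$ is generic, the inequalities which are tight at a point of $Q(w)$ have linearly independent normals. Hence $Q(w)$ is a simple polytope of dimension $\nu$. Linearly independent roots of type $A$ extend to a basis of the root lattice, which gives smoothness. By (\ref{eq:LP}) the cones of the normal fan are spanned by the supports of the minimal flows, and by Lemma \ref{lem:flow} these depend only on $\sigma$. A single arrow is minimal by the proof of (1), so every root spans a ray.

To count the vertices, consider the polyhedron of pairs $(y,y')$ with $y_i-y'_j\le w_{ij}$ for all $i,j$, modulo simultaneous translation. Its vertices correspond to the maximal simplices of the triangulation defined by $w$ of the product of two $\nu$-simplices. All these simplices are unimodular, so there are $\binom{2\nu}\nu$ of them. At a vertex, for each $j$ there are $i$ and $k$ with $y_i-y'_j=w_{ij}$ and $y_j-y'_k=w_{jk}$. If both $i$ and $k$ differed from $j$, we would get
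\[
y_j-y'_j=w_{ij}+w_{jk}-(y_i-y'_k)\ge w_{ij}+w_{jk}-w_{ik}>0=w_{jj},
\]
which is impossible. So every vertex lies on the face $\{y=y'\}$, and this face is $Q(w)$.

(3) The off-diagonal part of the initial term of a minor is the unique flow with divergence $e_R-e_C$ supported on a cone of $\Sigma_\sigma$. This proves injectivity. Given a fan as in the statement, take a generic ample class $w$. Then $Q(w)$ has this normal fan, it has interior points, and none of the inequalities (\ref{eq:Q}) is redundant. Hence $w\in\cK$.
\end{proof}

\subsection{Local solutions}\label{sub:sol}
Let $Z_\sigma$ be the smooth projective toric variety of $\Sigma_\sigma$. For $i\ne j$ let $\rho_{ij}\in H^2(Z_\sigma)$ be the class of the divisor of the root $e_i-e_j$, and put $\rho_{ii}=-\sum_{j\ne i}\rho_{ij}$. The linear relations among the toric divisors say that the column sums of $(\rho_{ij})$ also vanish. Moreover $w\mapsto[w]=\sum w_{ij}\rho_{ij}$ is an isomorphism $L^\vee_\R\simeq H^2(Z_\sigma,\R)$. The ring $H^*(Z_\sigma,\C)$ is generated by $H^2$ and has dimension $\binom{2\nu}\nu$.

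Assume that $\alpha$ is non-integral and $\alpha_i+\alpha_{n+i}=1$ for all $i$. Put $\gamma=\operatorname{diag}(-\alpha_{n+1},\dots,-\alpha_{2n})$ and
\begin{equation}\label{eq:Phi}
\Phi_\sigma(X)=\sum_{l\in L}\ \prod_{i,j}\frac{x_{ij}^{\gamma_{ij}+l_{ij}+\rho_{ij}}}{\Gamma(\gamma_{ij}+l_{ij}+\rho_{ij}+1)} .
\end{equation}
This is the cohomology valued series of \cite{HLY1,Sti,BH}. For $\alpha_k=\frac12$ the following statement is an instance of the result of \cite{LLY}.

\begin{prop}\label{prop:frob}
The series $\Phi_\sigma$ converges near $o_{\pi,\sigma}$. The map $\varphi\mapsto\varphi(\Phi_\sigma)$ is an isomorphism from $H^*(Z_\sigma,\C)^\vee$ onto the space of solutions.
\end{prop}

\begin{proof}
If $i\ne j$ and $l_{ij}<0$, the term of index $l$ is divisible by $\rho_{ij}$. So this term vanishes unless the roots with $l_{ij}<0$ span a cone of $\Sigma_\sigma$. If they do, then for generic $w\in\sigma$ we can choose $y\in Q(w)$ at which the corresponding inequalities are tight, and we get
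\[
w\cdot l=\sum_{i\ne j}(w_{ij}-y_i+y_j)\,l_{ij}\ge0 .
\]
Thus only $l\in\sigma^\vee$ contribute. Since $\sum l_{ij}=0$, Stirling's formula bounds the coefficients by $C^{|l|+1}$, and convergence follows.

Differentiation in $x_{ij}$ lowers $l_{ij}$ by one in each term. Hence the second order operators in (\ref{eq:GKZ}) annihilate $\Phi_\sigma$. So do the first order ones, by the choice of $\gamma$ and the relations among the $\rho_{ij}$.

Take a basis $\lambda_1,\dots,\lambda_d$ of $L^\vee$ contained in $\sigma$, with dual torus coordinates $z_s$. Then
\[
\Phi_\sigma=x^\gamma\exp\Big(\sum_s[\lambda_s]\log z_s\Big)\cdot\Psi(z),
\]
where $\Psi$ is a power series. Its constant term is invertible in $H^*(Z_\sigma,\C)$ because $\gamma_{ii}\notin\Z$. If $\varphi(\Phi_\sigma)=0$, then $\varphi$ vanishes on $\Psi(0)$ times any monomial in the $[\lambda_s]$, so $\varphi=0$. The dimensions agree by Proposition \ref{prop:euler}.
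\end{proof}

\begin{defn}\label{def:toric}
A boundary germ is \emph{toric of type $(\pi,\sigma)$} if its orders $\lambda_1,\dots,\lambda_r$, taken in the numbering of $\pi$, lie in the chamber $\sigma$ and span $L^\vee_\R$.
\end{defn}

For such a germ $\sum\lambda_s$ is interior to $\sigma$. So $f$ extends to a holomorphic map $\Delta^r\to\widehat\cM$ with $f(0)=o_{\pi,\sigma}$. We call this point the \emph{center} of $f$. In particular, $f$ determines $\pi$ and $\sigma$.

\begin{prop}\label{prop:if}
Let $\alpha$ be non-integral and let $\pi$ be $\alpha$-admissible. Then every boundary germ which is toric of type $(\pi,\sigma)$ is an LCSL.
\end{prop}

\begin{proof}
By Proposition \ref{prop:euler} we may change $\alpha$ by integers so that $\alpha_i+\alpha_{n+i}=1$. A loop around $z_s=0$ multiplies $\Phi_\sigma$ by a scalar times $\exp(2\pi\ii[\lambda_s])$. The $[\lambda_s]$ span $H^2(Z_\sigma)$, so the common kernel of the $N_s$ is the line of functionals which vanish on $H^{>0}(Z_\sigma)$.
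\end{proof}

\section{Polytopes from period integrals}\label{sec:vol}

Let $\alpha\in(0,1)^{2n}$ with $\sum\alpha_k=n$. A matching is now admissible exactly when each of its pairs has sum $1$. For $A\in M^o$ consider the convergent integral
\[
h(A)=\int_{\PP^\nu}|\omega_\alpha|^2=\int_{\PP^\nu}\frac{|d\mu|^2}{\prod_k|\ell_k|^{2\alpha_k}} .
\]
We normalize measures so that $|d\mu/(u_1\cdots u_n)|^2$ pushes forward under $(\log|u_i|)_i$ to the Lebesgue measure $\Vol$ on $\R^n/\R(1,\dots,1)$. We put $\Lambda=\log(1/t)$.

\begin{prop}\label{prop:asymp}
Let $A(t)$ be an arc.
\begin{enumerate}
\item If it converges to $c_\pi$ with $\pi$ admissible, and $w$ is its order in the numbering of $\pi$, then
\[
h(A(t))\sim|p_I|^{-2}\prod_{j=1}^n|x_{jj}|^{-2\alpha_{n+j}}\cdot\Vol Q(w)\cdot\Lambda^\nu .
\]
\item Otherwise there is $\kappa\in\R$ such that $t^{-2\kappa}h(A(t))$ is bounded below by a positive constant and is $o(\Lambda^\nu)$.
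\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: piecewise linear bounds.}
For any $n$-subset $J$ write $\ell_j=\sum_{i\in J}x^J_{ij}\ell_i$ for $j\notin J$. With $K=(J\setminus\{i\})\cup\{j\}$ we have $|x_{ij}^J|=|p_K/p_J|$, which has order $w^J_{ij}=v_K-v_J$. Use $(\ell_i)_{i\in J}$ as homogeneous coordinates. The density of $|\omega_\alpha|^2$ with respect to the Haar measure of the coordinate torus is
\[
g_J=|p_J|^{-2}\prod_{i\in J}|\ell_i|^{2-2\alpha_i}\prod_{j\notin J}|\ell_j|^{-2\alpha_j}.
\]
Define $y\in\R^J/\R(1,\dots,1)$ by $|\ell_i|=t^{-y_i}$. The Haar measure pushes forward to $\Lambda^\nu dy$. Extend $y$ to a vector $\tilde y$ with $2n$ entries by $\tilde y_j=\max_{i\in J}(y_i-w^J_{ij})$ for $j\notin J$, and put
\[
\psi_J(y)=\langle\alpha-e_J,\tilde y\rangle-v_J .
\]
This function is convex and piecewise affine. Since $\sum_{j\notin J}\alpha_j=\sum_{i\in J}(1-\alpha_i)$, it satisfies
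\begin{equation}\label{eq:coercive}
\psi_J(y)\ge\sum_{i\in J}(1-\alpha_i)\big(\max_{i'\in J}y_{i'}-y_i\big)-\mathrm{const}.
\end{equation}

Put $\ell_K=\prod_{k\in K}\ell_k$. Let $B_J\subset U_{A(t)}$ be the set where $|p_J/\ell_J|$ is the largest of the numbers $|p_K/\ell_K|$. These sets cover $U_{A(t)}$. On $B_J$ we have $|\ell_j|\ge\max_i|x_{ij}^J\ell_i|$, while $|\ell_j|\le n\max_i|x^J_{ij}\ell_i|$ holds everywhere. So there is a constant $C>0$, independent of small $t$, with
\begin{equation}\label{eq:bounds}
g_J\ge C^{-1}t^{2\psi_J(y)}\ \text{ everywhere},\qquad g_J\le C\,t^{2\psi_J(y)}\ \text{ on }B_J .
\end{equation}
Let $\kappa=\min_{J,y}\psi_J(y)$. Integrating the first inequality over a ball of radius $1/\Lambda$ around a minimum shows that $t^{-2\kappa}h$ is bounded below by a positive constant.

\smallskip
\emph{Step 2: flat points.}
Call $(J,y)$ \emph{flat} if the maximum defining each $\tilde y_j$ is attained at a single index $i(j)$, and $\psi_J$ is constant near $y$. As $\psi_J$ is piecewise affine, for almost every $y$ either $(J,y)$ is flat or $\psi_J(y)>\kappa$.

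At a flat point the vanishing of the gradient reads
\[
\sum_{j:\,i(j)=i}\alpha_j=1-\alpha_i>0\qquad(i\in J).
\]
So $j\mapsto i(j)$ is surjective, hence bijective, and it defines an admissible matching. In a numbering adapted to this matching with $I=J$, the point $y$ is interior to $Q(w)$. By Lemma \ref{lem:cusp}, which holds for any adapted numbering, the arc converges to the cusp of this matching.

In case (2) there are therefore no flat points, and
\[
t^{-2\kappa}\Lambda^{-\nu}h\le C\sum_J\int t^{2(\psi_J(y)-\kappa)}dy\longrightarrow0
\]
by (\ref{eq:coercive}) and dominated convergence. This proves (2).

\smallskip
\emph{Step 3: uniqueness of the matching.}
For any $(J,y)$, all entries of the matrix $(x^J_{ij}\,t^{\tilde y_j-y_i})$ have order $\ge0$. Its minor with rows $J\setminus K$ and columns $K\setminus J$ has order $v_K-v_J+\langle e_K-e_J,\tilde y\rangle$. Hence
\begin{equation}\label{eq:star}
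\langle\alpha-e_K,\tilde y\rangle-v_K\le\psi_J(y)\qquad\text{for all }K .
\end{equation}
If $(J,y)$ is flat, the entries of order $0$ are exactly those in the positions $(i(j),j)$. In that case equality holds in (\ref{eq:star}) exactly for the transversals $K$ of its matching.

Now assume that we are in case (1). The numbers $\beta_K=\prod_{k\in K}\alpha_k$, for $K$ running over the transversals of $\pi$, are positive and satisfy $\sum\beta_K=1$ and $\sum\beta_Ke_K=\alpha$. Averaging (\ref{eq:star}) with these weights gives $-\sum\beta_Kv_K\le\psi_J(y)$ for all $(J,y)$. The interior points of $Q(w)$ are flat for $J=I$, with matching $\pi$, so equality holds there. Therefore
\begin{equation}\label{eq:kappa}
\kappa=-\sum_K\beta_Kv_K,\qquad |p_I|^{-2}\prod_j|x_{jj}|^{-2\alpha_{n+j}}\asymp t^{2\kappa}.
\end{equation}
If $(J,y)$ is flat and $\psi_J(y)=\kappa$, equality must hold in (\ref{eq:star}) for all $2^n$ transversals of $\pi$. So the matching of $(J,y)$ is $\pi$.

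\smallskip
\emph{Step 4: the main term.}
For small $\varepsilon>0$ let
\[
\Omega_\varepsilon=\{\,|x_{ij}\ell_i|\le\varepsilon|x_{jj}\ell_j|\ \text{ for all }i\ne j\text{ in }I\,\}\subset\PP^\nu .
\]
On this set $\ell_{n+j}=x_{jj}\ell_j(1+O(\varepsilon))$. As $\alpha_j+\alpha_{n+j}=1$, we get
\[
g_I=|p_I|^{-2}\prod_j|x_{jj}|^{-2\alpha_{n+j}}\,(1+O(\varepsilon)).
\]
The Haar measure of $\Omega_\varepsilon$ is $(\Vol Q(w)+o(1))\Lambda^\nu$. By (\ref{eq:kappa}) it remains to show that, for fixed $\varepsilon$, the complement of $\Omega_\varepsilon$ contributes $o(t^{2\kappa}\Lambda^\nu)$.

Let $(J,y)$ be flat with $\psi_J(y)=\kappa$. On the compact torus over $y$ we have $|\ell_k|\asymp t^{-\tilde y_k}$ uniformly, for all $k$. For $i\ne j$ in $I$, the set $K=(I\setminus\{i\})\cup\{n+j\}$ is not a transversal of $\pi$, whereas $I$ is. By Step 3,
\[
\Big|\frac{x_{ij}\ell_i}{\ell_{n+j}}\Big|=\frac{|p_K/\ell_K|}{|p_I/\ell_I|}\longrightarrow0
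\]
uniformly on this torus. Since $\ell_{n+j}=\sum_ix_{ij}\ell_i$, the whole torus lies in $\Omega_\varepsilon$ for small $t$.

Thus for almost every $y$, either $t^{2(\psi_J(y)-\kappa)}\to0$, or the torus over $y$ eventually misses $B_J\setminus\Omega_\varepsilon$. By (\ref{eq:bounds}) and dominated convergence, the integral over $B_J\setminus\Omega_\varepsilon$ is $o(t^{2\kappa}\Lambda^\nu)$. Summing over $J$, and then letting $\varepsilon\to0$, proves (1).
\end{proof}

\section{LCSLs and limit mixed Hodge structures}\label{sec:hodge}

We return to arbitrary $m$, fix a boundary germ $f$, and prove the converse of Proposition \ref{prop:if}.

\subsection{Rational exponents}
Let $\alpha$ be rational and non-integral. Let $\alpha'_k\in(0,1)$ be the fractional part of $\alpha_k$, and put $|\alpha'|=\sum\alpha_k'\in\Z$. If $e$ is a common denominator, the Kummer cover of $\PP^\nu$ given by the $e$-th roots of the $\ell_k/\ell_1$ is a smooth complete intersection. The space $H=H_c$ is an eigenspace of the Galois group in its primitive middle cohomology, and has the Hodge numbers
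\begin{equation}\label{eq:hodge}
h^{p,q}=\binom{|\alpha'|-1}{p}\binom{m-|\alpha'|-1}{q},\qquad p+q=\nu
\end{equation}
(see \cite[Sect.~8, Lem.~8.2]{DK}). If $|\alpha'|=n$, then $F^\nu H$ is spanned by $\omega_{\alpha'}$. The cup product gives a flat non-degenerate Hermitian form $S$ on $H$, for which the $N_s$ are skew-adjoint.

We recall the results of Schmid \cite{Sch} and Cattani--Kaplan \cite{CK} which we need. They apply to the whole primitive cohomology and are compatible with the Galois action. The $T_s$ are quasi-unipotent. Replacing the $z_s$ by powers affects neither Definition \ref{def:LCSL} nor Definition \ref{def:toric}, so we assume that they are unipotent. Put $N_a=\sum a_sN_s$.

\begin{itemize}
\item The weight filtration $W_0\subset\dots\subset W_{2\nu}=H$ of $N_a$ is the same for all $a\in\R^r_{>0}$. The map $N_a^k:\Gr_{\nu+k}\to\Gr_{\nu-k}$ is an isomorphism, and $S$ pairs these two spaces perfectly.
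\item The untwisted Hodge filtration extends holomorphically over $\Delta^r$. Its value $F_\infty$ at $0$ defines, together with $W$, a mixed Hodge structure on the primitive cohomology. Deligne's splitting restricts to $H=\bigoplus_{0\le p,q\le\nu}I^{p,q}$, and $N_sI^{p,q}\subset I^{p-1,q-1}$.
\end{itemize}

When $m=2n$ and $|\alpha'|=n$, we consider the condition
\begin{equation}\label{eq:M}
\dim\Gr_{2\nu}=1,\qquad\dim\Gr_{2\nu-2}=d,\qquad\sum_sN_s\Gr_{2\nu}=\Gr_{2\nu-2}.
\end{equation}

\begin{lem}\label{lem:numbers}
If $f$ is an LCSL, then $m=2n$ and $|\alpha'|=n$. Moreover (\ref{eq:M}) holds, and $\Gr_k=0$ for odd $k$.
\end{lem}

\begin{proof}
By (\ref{eq:cyclic}) and Nakayama's lemma, $H$ is generated over $\C[N_1,\dots,N_r]$ by one vector, which we may take in some $I^{p_0,q_0}$. Then $H=\bigoplus_{k\ge0}I^{p_0-k,q_0-k}$ and $\dim I^{p_0,q_0}=1$. We have $\sum_q\dim I^{p,q}=h^{p,\nu-p}$. The same formula for the conjugate eigenspace gives $\sum_p\dim I^{p,q}=h^{\nu-q,q}$. So both extreme non-zero Hodge numbers of $H$ equal $1$.

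By (\ref{eq:hodge}), the non-zero Hodge number with the largest $p$ is $\binom{|\alpha'|-1}{n-1}$ if $|\alpha'|\ge n$. Otherwise it is $\binom{m-|\alpha'|-1}{n-|\alpha'|}$, which exceeds $1$ since $m\ge n+2$. Hence $|\alpha'|=n$. The other extreme gives $m-|\alpha'|=n$ in the same way. Now $p_0=q_0=\nu$, so $\Gr_{2p}=I^{p,p}$ has dimension $\binom\nu p^2$, and the remaining claims follow.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that $m=2n$, $|\alpha'|=n$, and (\ref{eq:M}) holds. Then $f$ is toric of type $(\pi,\sigma)$ for an admissible matching $\pi$ and a chamber $\sigma$.
\end{prop}

\begin{proof}
We may take $\alpha=\alpha'$.

\emph{Step 1: the Hodge norm.}
By the extension of the Hodge filtration,
\[
[\omega_\alpha]=\phi(z)\exp\Big(\sum_s\frac{\log z_s}{2\pi\ii}N_s\Big)\eta(z).
\]
Here $\eta$ is holomorphic on $\Delta^r$, the vector $\eta_0=\eta(0)$ spans $F^\nu_\infty$, and $\phi$ is holomorphic without zeros on $(\Delta^*)^r$. The Gauss--Manin connection is regular \cite{De}, so $\phi$ is meromorphic on $\Delta^r$. Hence it is a Laurent monomial $z^k$ times a unit. Put
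\[
V(a)=S(N_a^\nu\eta_0,\eta_0).
\]
The integral $h$ is a constant multiple of $|S(\omega_\alpha,\omega_\alpha)|$, and $N_a^{\nu+1}=0$. So along the arc $z_s=t^{a_s}$ we have
\begin{equation}\label{eq:norm}
h=\big(C\,|V(a)|+o(1)\big)\,t^{2k\cdot a}\Lambda^\nu,
\end{equation}
with $C>0$ independent of $a\in\R^r_{>0}$.

Since $\Gr_{2\nu}=I^{\nu,\nu}$ is non-zero, it is spanned by $\eta_0$. Hence $V$ has no zero on $\R^r_{>0}$. Its values are all real or all imaginary, so $|V|$ is a constant multiple of $V$ there.

We claim:
\begin{equation}\label{eq:rank}
\text{on no open set does $V$ factor through a linear map of rank $<d$.}
\end{equation}
For $\nu=1$ this holds because $V$ is a non-zero linear form. For $\nu\ge2$,
\[
\frac{\partial^2V}{\partial a_s\partial a_{s'}}=-\nu(\nu-1)\,S(N_a^{\nu-2}N_s\eta_0,\,N_{s'}\eta_0).
\]
The form $S(N_a^{\nu-2}\,\cdot\,,\,\cdot\,)$ is non-degenerate on $\Gr_{2\nu-2}$. By (\ref{eq:M}), the vectors $N_s\eta_0$ span this $d$-dimensional space. So the Hessian of $V$ has rank $d$ on $\R^r_{>0}$, which proves (\ref{eq:rank}).

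\smallskip
\emph{Step 2: comparison with the volume.}
Formula (\ref{eq:norm}) excludes case (2) of Proposition \ref{prop:asymp}: the lower bound there would give $k\cdot a\le\kappa$, and the upper bound $k\cdot a>\kappa$. Hence each of our arcs converges to an admissible cusp. Let $c_\pi$ be one of the limits, and use the numbering of $\pi$. By Lemma \ref{lem:cusp}, the set
\[
O=\{a\in\R^r_{>0}\mid Q(\lambda(a))\text{ has interior points}\}
\]
is non-empty, and it is clearly open. By (\ref{eq:unit}), the factor $|p_I|^{-2}\prod|x_{jj}|^{-2\alpha_{n+j}}$ is asymptotic to a power of $t$ times a positive constant which does not depend on $a$. Comparing (\ref{eq:norm}) with Proposition \ref{prop:asymp} (1), we obtain
\begin{equation}\label{eq:volume}
V(a)=\mathrm{const}\cdot\Vol Q(\lambda(a))\qquad(a\in O).
\end{equation}
By (\ref{eq:rank}), the map $\lambda:\R^r\to L^\vee_\R$ is surjective.

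Suppose that $\lambda(O)$ does not meet $\cK$. The inequalities $w_{ij}+w_{ji}>0$ hold on $\lambda(O)$. So there are distinct $i,j,k$ such that $w=\lambda(a)$ satisfies $w_{ik}\ge w_{ij}+w_{jk}$ for all $a$ in a non-empty open subset of $O$. On this subset the inequality $y_i-y_k\le w_{ik}$ can be omitted from (\ref{eq:Q}). The volume then depends only on the other $n(n-1)-1$ entries of $w$, modulo the $n-1$ translations. It therefore factors through a linear map of rank at most $d-1$. This contradicts (\ref{eq:rank}). Hence $\lambda(O)$ meets $\cK$, and we can choose $a^0\in O$ such that $\lambda(a^0)\in\cK$ is generic. Let $\sigma$ be its chamber.

\smallskip
\emph{Step 3: the whole cone lies in $\sigma$.}
Take a minor of $X$, with terms $\theta$. By (\ref{eq:unit}), its order along the arc $z_s=t^{a_s}$ is a linear function of $a$. Whenever $\lambda(a)$ is generic, this order is $\min_\theta\lambda(a)\cdot\theta$. Such $a$ are dense because $\lambda$ is surjective. So the minimum is linear on $\R^r_{\ge0}$. Near $a^0$ it is attained by the initial term for $\sigma$, and hence it is attained by this term everywhere. As this holds for all minors, $\lambda(\R^r_{\ge0})\subset\sigma$.
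\end{proof}

\subsection{Complex exponents}
We pass from rational to complex exponents by the density of torsion points, an argument familiar from the theory of jump loci (cf.~\cite{Si}). We use Laurent's theorem \cite{La}: an irreducible subvariety of an algebraic torus in which torsion points are Zariski dense is a \emph{torsion coset}, that is, a translate of a subtorus by a torsion point.

\begin{prop}\label{prop:onlyif}
Let $\alpha\in\C^m$ be non-integral. If $f$ is an LCSL, then $m=2n$, and $f$ is toric of type $(\pi,\sigma)$ with $\pi$ admissible for $\alpha$.
\end{prop}

\begin{proof}
Let $\mathcal C=\{c\in(\C^*)^m\mid\prod c_k=1\}$, and let $\mathcal C^o$ be the open subset where no $c_k$ equals $1$. Let $\mathcal Z\subset\mathcal C^o$ be the set of $c$ for which the given germ $f$ satisfies (\ref{eq:cyclic}). We claim that torsion points are Zariski dense in $\mathcal Z$.

The cohomology of $U_A$ with coefficients in the universal rank one local system is computed by a finite complex of finite free $\cO(\mathcal C^o)$-modules. By the vanishing in Proposition \ref{prop:euler}, the spaces $H_c$ are therefore the fibers of an algebraic vector bundle on $\mathcal C^o$. The universal local system is defined on the whole family of the $U_A$ over $P$, so the $T_s$ are automorphisms of this bundle. Consider the hypersurface
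\[
\Gamma_s=\{(c,\xi)\in\mathcal C^o\times\C^*\mid\det(\xi-T_s(c))=0\}.
\]
Each irreducible component is finite and surjective over $\mathcal C^o$. Its points over torsion $c$ are torsion, by quasi-unipotence, and they are dense in it. By Laurent's theorem, each component has an equation $\xi^e\chi(c)=\zeta$, where $e\ge1$, $\chi$ is a character and $\zeta$ is a root of unity.

Let $\mathcal B\subset\mathcal C^o$ be the locus where each $T_s$ has a single eigenvalue $\xi_s(c)$. It is empty if some $e$ exceeds $1$. Otherwise it is cut out by equations which set characters equal to roots of unity. So $\mathcal B$ is the intersection of $\mathcal C^o$ with a finite union of torsion cosets. Every joint generalized eigenspace of the $T_s$ contributes to the quotient in (\ref{eq:cyclic}), hence $\mathcal Z\subset\mathcal B$. On $\mathcal B$, the space $\sum_sN_sH_c=\sum_s(T_s-\xi_s)H_c$ has codimension at least one, so codimension exactly one is a Zariski open condition. Thus $\mathcal Z$ is open in $\mathcal B$, and the claim follows.

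By assumption $\mathcal Z$ is non-empty, so it contains a torsion point. By Lemma \ref{lem:numbers} and Proposition \ref{prop:key}, we have $m=2n$ and $f$ is toric of some type $(\pi,\sigma)$. The matching $\pi$ is determined by $f$. By the same two results, every torsion point of $\mathcal Z$ satisfies $c_kc_l=1$ for all pairs $\{k,l\}$ of $\pi$. By density, so does every point of $\mathcal Z$.
\end{proof}

\section{Hypergeometric $\cD$-modules of $E(n,m)$ and their LCSLs}\label{sec:main}

We can now state the results in their final form. The first proves \cite[Conj.~7.4]{HLTY} and adds a resolution compatible with the covering.

\begin{thm}\label{thm:A}
Let $2\le n\le m-2$, and let the exponents $\alpha$ and the linearization $b$ be arbitrary.
\begin{enumerate}
\item The GIT parameter space $\cM$ is covered by the open sets $\cM\setminus D_I$. Each is a Zariski open subset of the projective toric variety $\cT_I$, and on it the $\cD$-module of $E(n,m)$ is that of the GKZ system (\ref{eq:GKZ}).
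\item There are projective birational morphisms $\widetilde\cM\to\widehat\cM\to\cM$, with $\widetilde\cM$ smooth and $\widehat\cM$ the normalized blow-up of $\prod_K\cI_K$. They are isomorphisms over $P$, they are toric in every one of these charts, and they are equivariant under the permutations which preserve $b$.
\end{enumerate}
\end{thm}

\begin{proof}
See Propositions \ref{prop:cover}, \ref{prop:blowup} and \ref{prop:res}.
\end{proof}

The second result is the classification. When $m=2n$, we take $\widehat\cM$ for the linearization $b_k=\frac12$.

\begin{thm}\label{thm:B}
Let $2\le n\le m-2$, and let $\alpha\in(\C\setminus\Z)^m$ with $\sum\alpha_k=n$. A boundary germ $f:(\Delta^*)^r\to P(n,m)$ is an LCSL of $E(n,m)$ if and only if $m=2n$ and there are a matching $\pi$ and a chamber $\sigma$ such that
\begin{enumerate}
\item $\alpha_k+\alpha_l\in\Z$ for every pair $\{k,l\}$ of $\pi$, and
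\item the orders $\lambda_1,\dots,\lambda_r$ of $f$ lie in $\sigma$ and span $L^\vee_\R$.
\end{enumerate}
In this case $f$ extends to a map $\Delta^r\to\widehat\cM$ with $f(0)=o_{\pi,\sigma}$. The space of solutions is dual to $H^*(Z_\sigma,\C)$, and $N_s$ is dual to multiplication by $2\pi\ii[\lambda_s]$.
\end{thm}

\begin{proof}
The two implications are Propositions \ref{prop:if} and \ref{prop:onlyif}. The last statements were shown in Subsection \ref{sub:sol}.
\end{proof}

Finally let $m=2n$ and $\alpha_k=\frac12$. Then $H$ is the anti-invariant part of the middle cohomology of the Calabi--Yau double cover of $\PP^{n-1}$ branched along the $2n$ hyperplanes. For a germ with $r=d$, \emph{Morrison's conditions} \cite{Mo} on the $N_s$ are the following: $\dim W_0=\dim W_1=1$, $\dim W_2=1+d$, and the maps $N_s:\Gr_2\to\Gr_0$ are linearly independent.

\begin{thm}\label{thm:C}
Consider $E(n,2n)$ with all exponents $\frac12$, for any $n\ge2$.
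\begin{enumerate}
\item The centers in $\widehat\cM$ of the LCSLs are exactly the $(2n-1)!!\,\tau_n$ points $o_{\pi,\sigma}$. Here $\tau_n$ is the number of projective simplicial fans whose rays are spanned by the roots of $A_{n-1}$.
\item On the $S_{2n}$-equivariant resolution $\widetilde\cM$, there is at least one torus fixed point over each $o_{\pi,\sigma}$. At each such point the boundary $\widetilde\cM\setminus P$ consists of $(n-1)^2$ toric divisors with normal crossings, and the point is an LCSL. The series (\ref{eq:Phi}) gives all periods near it. No other normal crossing point of the boundary is an LCSL.
\item A boundary germ with $r=d$ is an LCSL if and only if it satisfies Morrison's conditions. In this case the periods multiplied by $(x_{11}\cdots x_{nn})^{1/2}$ have unipotent local monodromy.
\end{enumerate}
\end{thm}

\begin{proof}
Every matching is admissible. The fan of $\widetilde\cT_I$ subdivides each chamber $\sigma$ into unimodular cones, and the maximal ones give the fixed points over $o_{\pi,\sigma}$. By Proposition \ref{prop:chamber} (1), near the fiber over $o_{\pi,\sigma}$ every minor is a monomial times a unit. So there the complement of $P$ is the toric boundary. At a point of this fiber, the non-zero orders $\lambda_s$ are the generators of the cone of its orbit. They span $L^\vee_\R$ exactly at the fixed points. Now (1) and (2) follow from Theorem \ref{thm:B} and Propositions \ref{prop:chamber} (3) and \ref{prop:frob}.

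By the duality $S$, Morrison's conditions are equivalent to (\ref{eq:M}) together with $\Gr_{2\nu-1}=0$. They hold at an LCSL by Lemma \ref{lem:numbers}. Conversely, they imply that the germ is an LCSL by Propositions \ref{prop:key} and \ref{prop:if}. The last claim is visible in (\ref{eq:Phi}).
\end{proof}

Part (1) also shows that the set of points $o_{\pi,\sigma}$ does not depend on the numberings fixed in Section \ref{sec:cusps}.

\begin{rem}
For $n=3$ the only chamber is the closure of $\cK$. It is the cone $C_{NE}^\vee$ of \cite{HLTY}, and $Z_\sigma$ is the del Pezzo surface of degree six. The two resolutions of \cite[Thm.~6.12]{HLTY} divide this cone into two and three cones, respectively. By Theorem \ref{thm:B}, the resulting $30$ and $45$ points are all their LCSLs.
\end{rem}

\begin{rem}
Non-integrality cannot be dropped from Theorem \ref{thm:B}. For $E(2,5)$ with $\alpha=(1,1,0,0,0)$, the solutions of (\ref{eq:GKZ}) with $I=\{1,2\}$ are spanned by $1$ and the logarithms of the two torus coordinates. So Definition \ref{def:LCSL} can be satisfied although $m\ne2n$.
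\end{rem}

\appendix

\section{The number of chambers for $n\le4$}

By the proof of Proposition \ref{prop:chamber} (1), a chamber is determined by the initial terms of the minors whose row set and column set are disjoint. Adding a large constant to all off-diagonal entries moves any $w$ into $\cK$, and does not change these initial terms. For $n\le3$ such minors have size one, so $\tau_2=\tau_3=1$.

For $n=4$ there are six such minors of size two. The chambers therefore correspond to the possible sign vectors of the six forms
\[
\begin{aligned}
&w_{13}+w_{24}-w_{14}-w_{23},&\qquad&w_{21}+w_{34}-w_{24}-w_{31},\\
&w_{14}+w_{32}-w_{12}-w_{34},&&w_{23}+w_{41}-w_{21}-w_{43},\\
&w_{12}+w_{43}-w_{13}-w_{42},&&w_{31}+w_{42}-w_{32}-w_{41}.
\end{aligned}
\]
Each variable occurs in exactly two of the forms, with opposite signs, and these coincidences connect all six forms. So the only linear relation among them is that their sum is zero. Hence every sign vector occurs except the two constant ones, and $\tau_4=2^6-2=62$. For the double octics given by eight planes in $\PP^3$, the LCSLs thus have $105\cdot62=6510$ centers in $\widehat\cM$.

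\end{document}
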